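\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lleq}{\prec}
\newcommand{\ggeq}{\succ}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\MCP}{{\sf MCP}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}

\title{The Lewy-Stampacchia inequality for submodular functionals\\ and maximal monotone operators, and its converse}
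\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the two-sided Lewy-Stampacchia inequality for every convex submodular functional on a vector lattice. No continuity or interior-point assumption is needed, and one subgradient satisfies both bounds. On reflexive spaces with closed positive cone and bounded lattice operations, we prove the inequality for every $\T$-monotone maximal monotone operator, without a potential, strict monotonicity or coercivity. This fails on non-reflexive spaces. Conversely, among surjective maximal monotone operators the inequality characterizes $\T$-monotonicity and, for subdifferentials, submodularity. We give applications to degenerate parabolic problems and to metric measure spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

The inequality of Lewy and Stampacchia \cite{LS} transfers bounds on the Laplacian from the obstacles to the solution of an obstacle problem: if $\bar u$ minimizes the Dirichlet energy among the functions lying between $\varphi$ and $\psi$, then $\Delta\varphi\land0\leq\Delta\bar u\leq\Delta\psi\lor0$. The same question can be asked for any operator $A$, possibly multivalued, from a vector lattice $(B,\lleq)$ to its dual. Call $\bar u\in[\varphi,\psi]$ a \emph{solution} of the obstacle problem if there is $x^*$ with
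\begin{equation}\label{eq:vi}
x^*\in A\bar u,\qquad \la x^*,v-\bar u\ra\geq0\quad\forall v\in[\varphi,\psi].
\end{equation}
Given order-bounded functionals $w_1^*\in A\varphi$ and $w_2^*\in A\psi$, one wants to choose $x^*$ in \eqref{eq:vi} so that
\begin{equation}\label{eq:ls}
w_2^*\land0\ \lleq\ x^*\ \lleq\ w_1^*\lor0.
\end{equation}

The most general results of this kind that we know are the following two, neither of which contains the other. Rodrigues and Teymurazyan \cite[Theorem 4.2]{RT}, extending Mosco \cite{Mosco} to two obstacles, prove \eqref{eq:ls} on reflexive spaces. Their operators are single-valued, everywhere defined, hemicontinuous, coercive and strictly $\T$-monotone. Here \emph{$\T$-monotone} means
\begin{equation}\label{eq:tmon}
\la u^*-v^*,(u-v)^+\ra\geq0\qquad\forall u^*\in Au,\ v^*\in Av,
\end{equation}
and strictness means that equality forces $u\lleq v$. Gigli and Mosconi \cite[Theorem 2.4]{GM} dispense with strictness and coercivity when $A$ is the subdifferential of a convex functional $E$ which is \emph{submodular}:
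\begin{equation}\label{eq:sub}
E(u\land v)+E(u\lor v)\leq E(u)+E(v)\qquad\forall u,v\in B.
\end{equation}
They assume that $E$ is continuous at a point of $[\varphi,\psi]$ or finite at an interior point of it. They obtain the two halves of \eqref{eq:ls} for two subgradients, which may differ and are not shown to satisfy \eqref{eq:vi}. Another abstract scheme, aimed at nonlocal operators, is in \cite{SV}. Parabolic operators are covered by neither theorem and have been treated separately \cite{Donati,MM,GMTV}. For recent direct proofs in particular situations see \cite{BC,GuMa}.

\bigskip

In this paper we show that none of these additional assumptions on $A$ or $E$ is needed, and that \eqref{eq:tmon} is.
\begin{itemize}
\item For every convex submodular $E:B\to\R\cup\{+\infty\}$ on a vector lattice, every minimizer on $[\varphi,\psi]$ has one subgradient satisfying both \eqref{eq:vi} and \eqref{eq:ls} (Theorem \ref{thm:A}). It is continuous under the assumptions of \cite{GM}, and also on every Fr\'echet space with closed positive cone. The existence of a subgradient at the minimizer is part of the conclusion.
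\item Let $B$ be reflexive, with closed positive cone and $\|v^+\|\leq\kappa\|v\|$. Then \eqref{eq:ls} holds at every solution, for every $\T$-monotone maximal monotone operator (Theorem \ref{thm:B}). This is our main result, and it is false without reflexivity (Remark \ref{rem:nonrefl}). Theorem \ref{thm:weak} adds the existence of solutions and the regularity of weak solutions.
\item On the same spaces, a surjective maximal monotone operator is $\T$-monotone if and only if all its one-obstacle problems with order-bounded data have a solution obeying the inequality. For $A=\partial E$ this is also equivalent to \eqref{eq:sub} (Theorem \ref{thm:C}).
\end{itemize}

The proofs use a convex penalty $G$, a non-smooth form of the classical bounded penalization, for which \eqref{eq:vi} and \eqref{eq:ls} together read $-x^*\in\partial G(\bar u)$. For functionals, the comparison argument of \cite{GM} shows that the penalty is exact, and the Hahn-Banach theorem does the rest. For operators there is no energy to compare. Moreover, without coercivity the auxiliary problems of \cite{Mosco,RT} need not be solvable, and adding the duality map to make them so destroys the order structure. The new step is to use a given solution $\zeta$ of \eqref{eq:vi} as a forcing term, which absorbs the error made by the duality map. This shows that $\theta\zeta\in(A+\partial G)\bar u$ for a fixed $\theta<1$, and iteration gives $0\in(A+\partial G)\bar u$.

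We give two applications. Weak solutions of parabolic double obstacle problems are strong and satisfy \eqref{eq:ls}, with no ellipticity beyond monotonicity (Theorem \ref{thm:par}). The constructions of functions with bounded Laplacian in \cite{GM} can be carried out on all $\MCP(K,N)$ spaces, without infinitesimal strict convexity (Theorem \ref{thm:mms}). The Laplacian is then multivalued, so it matters that one subgradient satisfies both bounds.

\section{The abstract inequality}

\subsection{Vector lattices and penalization}

We refer to \cite{AB,Per} for vector lattices. Let $(B,\lleq)$ be one, with positive cone $P$, and write $v^+=v\lor0$, $v^-=(-v)^+$, $|v|=v^++v^-$. Linear functionals on $B$ are ordered by the cone $P'$ of those which are non-negative on $P$. The order dual $B'_\lleq=P'-P'$ is a vector lattice, with $\la l^+,h\ra=\sup_{k\in[0,h]}\la l,k\ra$ for $h\in P$. For $\rho\in P'$ and $v\in B$,
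\begin{equation}\label{eq:max}
\la\rho,v^+\ra=\max_{l\in[0,\rho]}\la l,v\ra,\qquad p_\rho(v):=\la\rho,|v|\ra=\max_{l\in[-\rho,\rho]}\la l,v\ra.
\end{equation}
Thus $p_\rho$ is a seminorm, and its subgradients lie in $[-\rho,\rho]$.

If $E$ is convex and finite at $u$, we denote by $\partial_aE(u)$ the set of all linear functionals $x^*$ such that $E(v)\geq E(u)+\la x^*,v-u\ra$ for every $v$. When $B$ has a topology, $\partial E(u)$ is the set of the continuous ones. We use the Moreau-Rockafellar sum rule \cite[Section 2.8]{Zal}: $\partial(E+F)=\partial E+\partial F$ if $E,F$ are convex and one of them is continuous at a point where both are finite. In the finest locally convex topology all real-valued convex functions are continuous. Hence $\partial_a(E+F)=\partial_aE+\partial_aF$ whenever $F$ is real-valued.

Fix obstacles $\varphi\lleq\psi$ in $B$ and functionals $\mu,\nu\in P'$, and put
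\begin{equation}\label{eq:G}
\K:=[\varphi,\psi],\qquad \pi v:=(v\lor\varphi)\land\psi,\qquad G(v):=\la\mu,(\varphi-v)^+\ra+\la\nu,(v-\psi)^+\ra.
\end{equation}
The one-obstacle problem is included by allowing $\psi=+\infty$. In that case $\nu=0$, $(v-\psi)^+=0$, and all conditions on $\psi$ are omitted. The function $G$ is convex, non-negative and zero on $\K$. The map $\pi$ takes values in $\K$, and
\begin{equation}\label{eq:pi}
v-\pi v=(v-\psi)^+-(\varphi-v)^+,\qquad\qquad |\pi v-u|\lleq|v-u|\quad\forall u\in\K.
\end{equation}
A linear functional $x^*$ is a \emph{multiplier} at $u\in\K$ if $\la x^*,v-u\ra\geq0$ for all $v\in\K$.

\begin{lemma}\label{lem:G}
Let $u\in\K$ and $-x^*\in\partial_aG(u)$. Then
\begin{equation}\label{eq:LS}
x^*\text{ is a multiplier at }u,\qquad -\nu\lleq x^*\lleq\mu,\qquad \la(x^*)^+,u-\varphi\ra=\la(x^*)^-,\psi-u\ra=0.
\end{equation}
\end{lemma}
\begin{proof}
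We have $\la x^*,u-v\ra\leq G(v)$ for every $v$. Taking $v\in\K$ gives the first assertion. For $h\in P$ we have $G(u-h)\leq\la\mu,h\ra$ and $G(u+h)\leq\la\nu,h\ra$, which gives the second. If $k\in[0,u-\varphi]$, then $u-k\in\K$ and so $\la x^*,k\ra\leq0$. Therefore $\la(x^*)^+,u-\varphi\ra=0$, and the last identity is symmetric.
\end{proof}

The last part of \eqref{eq:LS} says that the positive and negative parts of $x^*$ live on the two contact sets. The choice $\mu=w_1^*\lor0$, $-\nu=w_2^*\land0$ turns the middle part into \eqref{eq:ls}.

\subsection{The inequality for submodular functionals}

The obstacles need not have subgradients. We only ask that $E$ be finite at $\varphi$ and $\psi$ and that
\begin{equation}\label{eq:H}
E(\varphi)\leq E(\varphi-h)+\la\mu,h\ra,\qquad E(\psi)\leq E(\psi+h)+\la\nu,h\ra\qquad\forall h\in P.
\end{equation}
This holds if there are $w_1^*\in\partial_aE(\varphi)$ and $w_2^*\in\partial_aE(\psi)$ with $w_1^*\lleq\mu$ and $-\nu\lleq w_2^*$.

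\begin{theorem}[Lewy-Stampacchia inequality for functionals]\label{thm:A}
Let $B$ be a vector lattice, let $E:B\to\R\cup\{+\infty\}$ be submodular and satisfy \eqref{eq:H}, and let $\bar u$ minimize $E$ on $\K$. Then $\bar u$ minimizes $E+G$ on $B$. If $E$ is also convex, there is $x^*\in\partial_aE(\bar u)$ satisfying \eqref{eq:LS} at $\bar u$.

If $B$ carries a Hausdorff locally convex topology, then $x^*$ is continuous in each of the following cases:
\begin{itemize}
\item[a)] $B$ is complete and metrizable and $P$ is closed;
\item[b)] $p_{\mu+\nu}$ is continuous, as happens if the topology is locally solid and $\mu,\nu$ are continuous;
\item[c)] $E$ is finite and continuous at some point;
\item[d)] $\K$ has an interior point.
\end{itemize}
\end{theorem}
\begin{proof}
Let $E(v)<\infty$. By \eqref{eq:sub}, $E$ is finite at $v\lor\varphi$ and at $v\land\varphi=\varphi-(\varphi-v)^+$, and by \eqref{eq:H}
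\[
E(v\lor\varphi)-E(v)\leq E(\varphi)-E(v\land\varphi)\leq\la\mu,(\varphi-v)^+\ra.
\]
Put $z=v\lor\varphi$. Since $(z-\psi)^+=(v-\psi)^+$, in the same way
\[
E(z\land\psi)-E(z)\leq E(\psi)-E(z\lor\psi)\leq\la\nu,(v-\psi)^+\ra.
\]
Adding, we get $E(\bar u)\leq E(\pi v)\leq E(v)+G(v)$. As $G(\bar u)=0$, this is the first claim.

If $E$ is convex, then $0\in\partial_a(E+G)(\bar u)=\partial_aE(\bar u)+\partial_aG(\bar u)$, because $G$ is real-valued. Lemma \ref{lem:G} gives \eqref{eq:LS}.

In cases a) and d) all positive functionals are continuous \cite[Chapter 2, Section 2]{Per}, and hence so is $x^*=\mu-(\mu-x^*)$. In case b) we have $|\la x^*,v\ra|\leq p_{\mu+\nu}(v)$. In case c), $x^*$ is bounded above on a non-empty open set.
\end{proof}

\begin{remark}
In \cite[Theorem 2.4]{GM} each bound is asserted even if nothing is known about the other obstacle. This also follows from Theorem \ref{thm:A}. Let $I$ be $0$ on $\{v\lleq\psi\}$ and $+\infty$ elsewhere. The theorem, applied to $E+I$ with the single obstacle $\varphi$, gives $y^*\in\partial_a(E+I)(\bar u)$ with $y^*\lleq\mu$. Under either assumption of \cite{GM} the sum rule gives $y^*=x_1^*+n$ with $x_1^*\in\partial_aE(\bar u)$ and $n\in\partial_aI(\bar u)\subset P'$. So $x_1^*\lleq\mu$, and $x_1^*$ is continuous as in c) or d). The other bound is symmetric.
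\end{remark}

\begin{remark}
The continuity of $x^*$ does need some assumption. Give $W^{1,2}_0(-1,1)$ the weak topology defined by integration against $C([-1,1])$, and let $E$ be the Dirichlet energy. The obstacles $\varphi=(1-x^2)^2$ and $\psi=1-x^2$ have continuous, order-bounded subgradients. The minimizer $\bar u$ is the concave envelope of $\varphi$. Its only subgradient $-\bar u''$ jumps at $\pm1/3$, so it is not continuous for this topology.
\end{remark}

\subsection{The inequality for maximal monotone operators}

In the rest of Section 2, $B$ is a vector lattice and a reflexive Banach space, $P$ is closed, and
\begin{equation}\label{eq:kappa}
\|v^+\|\leq\kappa\|v\|\qquad\forall v\in B
\end{equation}
for some constant $\kappa$. The norm need not be monotone on $P$. Examples are $L^p$, $W^{s,p}$ and $L^q(0,T;W^{s,p})$ for $0<s\leq1$ and $1<p,q<\infty$.

Positive functionals on $B$ are continuous. They separate points because $P$ is closed, so by reflexivity \emph{$B'_\lleq$ is norm dense in $B^*$}. By \eqref{eq:max} each seminorm $p_\rho$ is lower semicontinuous, hence continuous. Since $|G(u)-G(v)|\leq p_{\mu+\nu}(u-v)$, the function $G$ is Lipschitz.

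We identify operators with their graphs. Subdifferentials of proper, convex, lower semicontinuous functions are maximal monotone. A maximal monotone operator and its inverse have closed convex values, and the graph is sequentially closed for weak convergence in $B$ and strong convergence in $B^*$. We also need the following classical results \cite{R69,R70}.

\begin{theorem}\label{thm:rock}
Let $M,N$ be maximal monotone operators on a reflexive Banach space.
\begin{itemize}
\item[i)] If $N$ has full domain, then $M+N$ is maximal monotone.
\item[ii)] $M$ is surjective if and only if $M^{-1}$ is bounded on a neighborhood of each point of the dual.
\end{itemize}
\end{theorem}

In particular $M+\partial F$ is maximal monotone for every continuous convex $F:B\to\R$. Moreover
\begin{equation}\label{eq:onto}
M+\partial F\text{ is surjective if }\lim_{\|v\|\to\infty}\frac{F(v)}{\|v\|}=+\infty,\text{ or if $M$ is surjective and $F$ is Lipschitz.}
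\end{equation}
In the first case the inverse is bounded on bounded sets. In the second, given $f\in B^*$, the operator $x^*\mapsto M^{-1}x^*-(\partial F)^{-1}(f-x^*)$ is maximal monotone by i) and has bounded domain. By ii) it has a zero, which means that $f$ is in the range of $M+\partial F$.

\begin{lemma}\label{lem:closed}
Let $M$ be maximal monotone, $u\in B$, $f\in B^*$ and $R>0$. Suppose that for every $\rho\in P'$ there is a sequence $(v_k,v_k^*)\in M$ with
\[
\|v_k-u\|\leq R,\qquad p_\rho(v_k-u)\to0,\qquad \|v_k^*-f\|\to0.
\]
Then $f\in Mu$.
\end{lemma}
\begin{proof}
Let $(z,z^*)\in M$ and $l\in B'_\lleq$, and take the sequence corresponding to $\rho=|l|$. Then $\la l,v_k-u\ra\to0$, so
\[
0\leq\la z^*-v_k^*,z-v_k\ra\leq\la z^*-f,z-u\ra+R\|z^*-f-l\|+o(1).
\]
By density of $B'_\lleq$ we get $\la z^*-f,z-u\ra\geq0$, and we conclude by maximality.
\end{proof}

In the spirit of Brezis and Stampacchia \cite{BS}, call a maximal monotone operator $M$ \emph{compatible} with the obstacles if
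\[
\la v^*,v-\pi v\ra\geq0\qquad\forall(v,v^*)\in M.
\]
If $M$ is compatible and $F$ is convex and continuous with $F\circ\pi\leq F$, then $M+\partial F$ is compatible. Indeed, $\la g,v-\pi v\ra\geq F(v)-F(\pi v)$ for $g\in\partial F(v)$. By \eqref{eq:pi} this applies to $F=p_\rho(\cdot-u)$ for any $u\in\K$.

\begin{theorem}[Lewy-Stampacchia inequality for operators]\label{thm:B}
Let $A$ be maximal monotone and $\T$-monotone, and suppose that there are $w_1^*\in A\varphi$ and $w_2^*\in A\psi$ with $w_1^*\lleq\mu$ and $-\nu\lleq w_2^*$.

Then for every solution $\bar u$ of \eqref{eq:vi} there is $x^*\in A\bar u$ satisfying \eqref{eq:LS} at $\bar u$.
\end{theorem}
\begin{proof}
By \eqref{eq:tmon}, every $(v,v^*)\in A$ satisfies
\begin{equation}\label{eq:barrier}
\la v^*,(\varphi-v)^+\ra\leq\la\mu,(\varphi-v)^+\ra,\qquad\la v^*,(v-\psi)^+\ra\geq-\la\nu,(v-\psi)^+\ra.
\end{equation}
By \eqref{eq:pi} this gives $\la v^*,v-\pi v\ra\geq-G(v)$. On the other hand $\la g,v-\pi v\ra\geq G(v)$ for $g\in\partial G(v)$. Hence $M:=A+\partial G$ is compatible. By Lemma \ref{lem:G} it suffices to prove that $0\in M\bar u$.

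By \eqref{eq:pi} and \eqref{eq:kappa} there is $C>0$ such that
\begin{equation}\label{eq:growth}
\|v-\pi v\|\leq C(1+\|v-\bar u\|)\qquad\forall v\in B.
\end{equation}
Put $\theta:=2C/(2C+1)$. We claim that
\begin{equation}\label{eq:claim}
\text{if $\zeta\in M\bar u$ is a multiplier at $\bar u$, then $\theta\zeta\in M\bar u$.}
\end{equation}
This is enough. Indeed $A\bar u$ contains a multiplier $\zeta$, and $\zeta\in M\bar u$ because $0\in\partial G(\bar u)$. Positive multiples of multipliers are multipliers, so $\theta^k\zeta\in M\bar u$ for all $k$. Since $M\bar u$ is closed, it contains $0$.

To prove \eqref{eq:claim}, fix $\rho\in P'$ and $\delta>0$. By \eqref{eq:onto}, applied to $F=\delta p_\rho(\cdot-\bar u)+\frac{\delta^2}2\|\cdot-\bar u\|^2$, there is $(v,v^*)\in M$ with
\begin{equation}\label{eq:approx}
v^*+\delta n+\delta^2j=\theta\zeta,\qquad n\in\partial p_\rho(v-\bar u),\qquad\|j\|=r,\qquad\la j,v-\bar u\ra=r^2,
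\end{equation}
where $r:=\|v-\bar u\|$. Compatibility gives $\la v^*+\delta n,v-\pi v\ra\geq0$, and $\la\zeta,\pi v-\bar u\ra\geq0$ because $\zeta$ is a multiplier. Testing \eqref{eq:approx} with $v-\pi v$ we therefore find
\begin{equation}\label{eq:test1}
\theta\la\zeta,v-\bar u\ra\geq\theta\la\zeta,v-\pi v\ra\geq\delta^2\la j,v-\pi v\ra\geq-C\delta^2r(1+r).
\end{equation}
Monotonicity of $M$ gives $\la v^*-\zeta,v-\bar u\ra\geq0$. Substituting $v^*$ from \eqref{eq:approx} and then using \eqref{eq:test1},
\[
\delta\,p_\rho(v-\bar u)+\delta^2r^2\leq-(1-\theta)\la\zeta,v-\bar u\ra\leq\frac{1-\theta}{\theta}\,C\delta^2r(1+r)=\frac{\delta^2}2r(1+r).
\]
It follows that $r^2\leq r$, and so
\[
\|v-\bar u\|\leq1,\qquad p_\rho(v-\bar u)\leq\delta,\qquad\|v^*-\theta\zeta\|\leq\delta\Lip(p_\rho)+\delta^2.
\]
Letting $\delta\to0$, we obtain \eqref{eq:claim} from Lemma \ref{lem:closed} with $R=1$.
\end{proof}

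Theorem \ref{thm:A} also shows that a minimizer lies in the domain of the subdifferential. The counterpart of a minimizer for an operator is a \emph{weak solution} in the sense of Minty, that is, a point $\bar u\in\K$ such that
\begin{equation}\label{eq:minty}
\la v^*,v-\bar u\ra\geq0\qquad\forall(v,v^*)\in A\text{ with }v\in\K.
\end{equation}

\begin{theorem}[Existence, and regularity of weak solutions]\label{thm:weak}
Let $A,\varphi,\psi,\mu,\nu$ be as in Theorem \ref{thm:B}.
\begin{itemize}
\item[i)] If $A$ is surjective, there are $\bar u\in\K$ and $x^*\in A\bar u$ satisfying \eqref{eq:LS}.
\item[ii)] Suppose that $A$ is surjective, or that there is a convex $\Phi:B\to\R$, bounded on bounded sets, with $\Phi\geq\|\cdot\|^2$ and $\Phi\circ\pi\leq\Phi$. Then for every weak solution $\bar u$ there is $x^*\in A\bar u$ satisfying \eqref{eq:LS}.
\end{itemize}
\end{theorem}
\begin{proof}
We first show that every compatible surjective operator $N$ has a zero in $\K$. For $\rho\in P'$ let $G_\rho$ be the penalty \eqref{eq:G} with $\mu=\nu=\rho$. By \eqref{eq:onto}, for each $\delta>0$ there are $(v_\delta,v_\delta^*)\in N$ and $g_\delta\in\partial G_\rho(v_\delta)$ with $v_\delta^*=-\delta g_\delta$. Then
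\[
0\leq\la v_\delta^*,v_\delta-\pi v_\delta\ra\leq-\delta G_\rho(v_\delta),
\]
so $G_\rho(v_\delta)=0$. As $\delta\to0$ we have $v_\delta^*\to0$, and $v_\delta$ stays bounded by Theorem \ref{thm:rock}. The weak limit of a subsequence lies in $Z_\rho:=N^{-1}0\cap\{G_\rho=0\}$. The sets $Z_\rho$ are thus non-empty, they are weakly compact, and $Z_\rho\cap Z_{\rho'}=Z_{\rho+\rho'}$. So they have a common point, which is in $\K$ because $P'$ separates points.

The operator $M=A+\partial G$ is compatible, and by \eqref{eq:onto} it is surjective if $A$ is. Together with Lemma \ref{lem:G}, this proves i).

For ii), put $\Phi:=0$ if $A$ is surjective. Given $\rho\in P'$ and $\delta>0$, the operator $M+\delta\,\partial p_\rho(\cdot-\bar u)+\delta^2\partial\Phi$ is compatible and surjective. Hence there is $v\in\K$ with
\[
v^*+\delta n+\delta^2j=0,\qquad v^*\in Mv,\quad n\in\partial p_\rho(v-\bar u),\quad j\in\partial\Phi(v).
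\]
From \eqref{eq:minty} and $0\in\partial G(\bar u)$ we get $\la v^*,v-\bar u\ra\geq0$, and therefore
\[
p_\rho(v-\bar u)+\delta\Phi(v)\leq\delta\Phi(\bar u).
\]
So $p_\rho(v-\bar u)\to0$ as $\delta\to0$. If $\Phi\geq\|\cdot\|^2$, then $\|v\|^2\leq\Phi(\bar u)$, so $j$ stays bounded and $v^*\to0$. If $\Phi=0$, then $v^*\to0$ directly, and $M^{-1}$ is bounded near $0$. In both cases, for small $\delta$ the point $v$ lies in a ball independent of $\rho$. Lemma \ref{lem:closed} gives $0\in M\bar u$.
\end{proof}

We add three comments.
\begin{itemize}
\item[i)] The existence of $\Phi$ is a property of the space and the obstacles, not of $A$. In a Banach lattice one takes $\Phi(v)=\|\,|v|\lor|\varphi|\lor|\psi|\,\|^2$, and in a first order Sobolev space one treats the gradient in the same way, see \eqref{eq:Phi}. We do not know whether the assumption in Theorem \ref{thm:weak} ii) can be dropped for general $B$.
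\item[ii)] The proofs use $\T$-monotonicity and $w_1^*,w_2^*$ only through \eqref{eq:barrier}. Both theorems therefore hold for any maximal monotone $A$ satisfying \eqref{eq:barrier}. The obstacles may even belong to a larger lattice having $B$ as a sublattice, provided $(\varphi-v)^+,(v-\psi)^+\in B$ for all $v\in B$ and, for Theorem \ref{thm:B}, \eqref{eq:growth} holds. Theorem \ref{thm:weak} does not use \eqref{eq:kappa}, and in this form it contains \cite[Theorem 4.2]{RT}. A right-hand side $f$ is included by replacing $A$ with $A-f$.
\item[iii)] In Theorem \ref{thm:B} it is enough that $A+L$ be maximal monotone and $\T$-monotone for some order-preserving map $L:B\to B^*$. Indeed the theorem then applies to $A+L-L\bar u$, with the same $\mu$ and $\nu$.
\end{itemize}

\begin{remark}\label{rem:nonrefl}
Unlike Theorem \ref{thm:A}, Theorem \ref{thm:B} fails on non-reflexive spaces. Let $B$ be the space of Lipschitz functions on $[0,1]$ which are differentiable at $0$, with norm $\|v\|_\infty+\Lip(v)$. It is a Banach space and a vector lattice, $P$ is closed, and \eqref{eq:kappa} holds with $\kappa=1$. Define
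\[
\la Av,h\ra:=v'(0)h(0)-v(0)h'(0)+\int_0^1(v(x)-x)h(x)\,\d x.
\]
For $z\in B$ we have $z'(0)z^+(0)=z(0)(z^+)'(0)$, whether $z(0)$ is positive, negative or zero. Hence $\la Au-Av,(u-v)^+\ra=\int_0^1|(u-v)^+|^2\,\d x$, and $A$ is strictly $\T$-monotone. Being continuous and everywhere defined, it is maximal monotone. Take $\varphi=0$ and $\psi=+\infty$. Since $A\varphi\lleq0$, we may take $\mu=0$. The function $\bar u(x)=x$ solves \eqref{eq:vi}, because $A\bar u$ is the Dirac mass at $0$. But \eqref{eq:LS} would force $A\bar u=0$.
\end{remark}

\subsection{The converse}

We now show that \eqref{eq:tmon} and \eqref{eq:sub} are necessary. On $L^2$, the equivalence of i) and iii) below is a form of Barth\'elemy's criterion for order-preserving semigroups \cite{Bar}. For everywhere subdifferentiable $E$ it is noted in \cite{GM}. A characterization of submodularity through the convex conjugate is given in \cite{LeSy}.

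\begin{theorem}[Characterization]\label{thm:C}
For a surjective maximal monotone operator $A$ the following are equivalent.
\begin{itemize}
\item[i)] $A$ is $\T$-monotone.
\item[ii)] For every $(\varphi,w^*)\in A$ and $f\in B^*$ with $w^*-f\in B'_\lleq$, there is $(u,x^*)\in A$ such that
\[
\varphi\lleq u,\qquad\la x^*-f,u-\varphi\ra=0,\qquad0\lleq x^*-f\lleq(w^*-f)^+.
\]
\end{itemize}
If $A=\partial E$ with $E$ proper, convex and lower semicontinuous, they are also equivalent to
\begin{itemize}
\item[iii)] $E$ is submodular.
\end{itemize}
\end{theorem}
\begin{proof}
i) $\Rightarrow$ ii). Apply Theorem \ref{thm:weak} i) to $A-f$, with $\psi=+\infty$ and $\mu=(w^*-f)^+$.

\smallskip
ii) $\Rightarrow$ i). Both conditions are invariant under translations of the graph. So we may assume $(0,0)\in A$, and we have to prove that
\begin{equation}\label{eq:goal}
\la v^*,v^-\ra\leq0\qquad\forall(v,v^*)\in A.
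\end{equation}
Suppose first that $v^*\in B'_\lleq$. By \eqref{eq:max} there is $\beta\in[0,(v^*)^+]$ with $\la\beta,v\ra=-\la(v^*)^+,v^-\ra$. Put $f:=v^*-\beta$. Then $-f\lleq(v^*)^-$, hence $f^-\lleq(v^*)^-$. Applying ii) at $(0,0)$ we find $(u,f+m)\in A$ with $u\in P$, $\la m,u\ra=0$ and $0\lleq m\lleq(v^*)^-$. By monotonicity
\[
0\leq\la m-\beta,u-v\ra\leq-\la m,v\ra+\la\beta,v\ra\leq\la(v^*)^-,v^-\ra-\la(v^*)^+,v^-\ra=-\la v^*,v^-\ra.
\]

Now let $(v,v^*)\in A$ be arbitrary. By Theorem \ref{thm:rock} there is $R$ such that, for all small $\eps>0$, $A^{-1}$ is bounded by $R$ on the closed ball of radius $2\eps$ around $v^*$. Choose $l\in B'_\lleq$ with $\|l-v^*\|\leq\eps$ and put $\rho=|l|$. Then choose $\delta\in(0,1]$ with $\delta\Lip(p_\rho)\leq\eps$, and $f\in B'_\lleq$ with $\|f-v^*\|\leq\delta\eps$. By \eqref{eq:onto} there are $(z,z^*)\in A$ and $n\in\partial p_\rho(z-v)$ with $z^*+\delta n=f$. We have $z^*\in B'_\lleq$, so $\la z^*,z^-\ra\leq0$ by the first case. Also $\|z^*-v^*\|\leq2\eps$, so $\|z\|,\|v\|\leq R$. Monotonicity gives
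\[
\delta\,p_\rho(z-v)\leq\la f-v^*,z-v\ra\leq2R\delta\eps.
\]
Since $|v^--z^-|\lleq|v-z|$, it follows that $\la l,v^--z^-\ra\leq2R\eps$. Therefore
\[
\la v^*,v^-\ra=\la v^*-l,v^-\ra+\la l,v^--z^-\ra+\la l-z^*,z^-\ra+\la z^*,z^-\ra\leq(4\kappa+2)R\eps,
\]
and \eqref{eq:goal} follows as $\eps\to0$.

\smallskip
iii) $\Rightarrow$ i). As in \cite{GM}, the subgradient inequalities give
\[
\la u^*-v^*,(u-v)^+\ra\geq E(u)-E(u\land v)+E(v)-E(u\lor v)\geq0.
\]

i) $\Rightarrow$ iii). Since $\partial E$ is surjective, the conjugate $E^*$ is finite, hence continuous, on $B^*$. For $\rho\in P'$ define the convex Lipschitz function
\[
E_\rho(z):=\sup_{f\in[-\rho,\rho]}\big(\la f,z\ra-E^*(f)\big).
\]
By density of $B'_\lleq$, the net $(E_\rho)$ increases to $E$. So it suffices to show that each $E_\rho$ is submodular.

We first check that $\partial E_\rho$ is $\T$-monotone. Let $f_i\in\partial E_\rho(z_i)$, $i=1,2$. By the sum rule in $B^*$, $z_i=y_i+n_i$, where $f_i\in\partial E(y_i)$ and $n_i$ is normal to $[-\rho,\rho]$ at $f_i$. By \eqref{eq:max} the latter means $\la f_i,n_i\ra=p_\rho(n_i)$, that is,
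\[
\la\rho-f_i,n_i^+\ra=\la\rho+f_i,n_i^-\ra=0.
\]
Put $f=f_1-f_2$, $y=y_1-y_2$, $n=n_1-n_2$. We have $f^+\lleq\rho+f_1$, $f^+\lleq\rho-f_2$ and $n^-\lleq n_1^-+n_2^+$. Hence $\la f^+,n^-\ra=0$, and by symmetry $\la f^-,n^+\ra=0$. Since $-n^-\lleq(y+n)^+-y^+\lleq n^+$, we conclude that $\la f,(y+n)^+\ra\geq\la f,y^+\ra\geq0$.

Finally, given $u,v\in B$, let $h=(u-v)^+$, $a(t)=E_\rho(u\land v+th)$ and $b(s)=E_\rho(v+sh)$. For $t>s$ the difference of the two arguments is $(t-s)h-(u-v)^-$, whose positive part is $(t-s)h$. So $\T$-monotonicity gives $a'(t)\geq b'(s)$ wherever these derivatives exist. Integrating with $t=s+\eps$ and letting $\eps\to0$, we get $a(1)-a(0)\geq b(1)-b(0)$. This is \eqref{eq:sub} for $E_\rho$.
\end{proof}

\begin{remark}
The inequality with two separate subgradients, as in \cite{GM}, does not characterize submodularity. On $\R^2$ let $E(x)=|x|^2$ if $x_1+x_2=0$ and $E(x)=+\infty$ otherwise. This function is not submodular. However, distinct points of its domain are not comparable, so an obstacle in the domain coincides with the minimizer. Each one-sided bound then holds trivially, for $E$ and all its linear perturbations.
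\end{remark}

\section{Applications}

\subsection{Degenerate parabolic problems}

Let $\Omega\subset\R^d$ be bounded and open, $1<p<\infty$ and $Q=(0,T)\times\Omega$. Give $V=W^{1,p}_0(\Omega)\cap L^2(\Omega)$ the norm $\|v\|_{L^2}+\|\nabla v\|_{L^p}$, and put
\[
B=L^p(0,T;V),\qquad W=\{v\in B:\partial_tv\in B^*\}\subset C([0,T];L^2(\Omega)).
\]
Let $a:Q\times\R^d\to\R^d$ be a Carath\'eodory field, monotone in the last variable, with $|a(t,x,\xi)|\leq c|\xi|^{p-1}+k(t,x)$ for some $k\in L^{p'}(Q)$. We assume no lower bound, so $a$ may vanish on any part of $Q$. For a fixed $f\in B^*$ write $\mathcal Lv=\partial_tv-\dive a(\cdot,\nabla v)-f$. We consider weak solutions in the sense of Lions and Brezis (see \cite{Bre}), which are not assumed to have a time derivative.

\begin{theorem}[Parabolic Lewy-Stampacchia inequality]\label{thm:par}
Let $\varphi\leq\psi$ belong to $W$, with $\mathcal L\varphi\lleq\mu$ and $-\nu\lleq\mathcal L\psi$ for some $\mu,\nu\in P'$. Let $u_0\in L^2(\Omega)$ satisfy $\varphi(0)\leq u_0\leq\psi(0)$. Suppose that $\bar u\in[\varphi,\psi]\subset B$ and
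\[
\la\partial_tv-\dive a(\cdot,\nabla\bar u)-f,v-\bar u\ra\geq0\qquad\forall v\in W\cap[\varphi,\psi]\text{ with }v(0)=u_0.
\]
Then $\bar u\in W$, $\bar u(0)=u_0$, $\mathcal L\bar u$ is a multiplier at $\bar u$, and $-\nu\lleq\mathcal L\bar u\lleq\mu$.
\end{theorem}
\begin{proof}
The set $D=\{v\in W:v(0)=u_0\}$ is non-empty, and $\partial_t$ with domain $D$ is maximal monotone \cite[Chapters 30 and 32]{Zei}. The rest of $\mathcal L$ is monotone and continuous on $B$. By Theorem \ref{thm:rock}, the restriction $A$ of $\mathcal L$ to $D$ is maximal monotone.

For $z\in W$ we have $2\la\partial_tz,z^+\ra=\|z^+(T)\|_{L^2}^2-\|z^+(0)\|_{L^2}^2$, by density of $C^1([0,T];V)$ in $W$. With the monotonicity of $a$, this gives $\la\mathcal Lv_1-\mathcal Lv_2,(v_1-v_2)^+\ra\geq0$ whenever $v_1,v_2\in W$ and $v_1(0)\leq v_2(0)$. Hence $A$ satisfies \eqref{eq:barrier}. The monotonicity of $a$ also shows that $\bar u$ satisfies \eqref{eq:minty}. Finally, let
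\begin{equation}\label{eq:Phi}
\Phi(v):=\Big(\int_0^T\Big(\big\||v|\lor|\varphi|\lor|\psi|\big\|_{L^2}+\big\||\nabla v|\lor|\nabla\varphi|\lor|\nabla\psi|\big\|_{L^p}\Big)^p\,\d t\Big)^{2/p}.
\end{equation}
This function is convex, bounded on bounded sets and at least $\|v\|^2$. At almost every point, $\pi v$ and its gradient agree with one of $v,\varphi,\psi$ and its gradient, so $\Phi\circ\pi\leq\Phi$. Theorem \ref{thm:weak} ii) and comment ii) after it give the result.
\end{proof}

\subsection{Metric measure spaces}

\subsubsection{Preliminaries}

Let $(X,\sfd)$ be complete and separable, and let $\mm$ be a Borel measure with full support, finite on bounded sets. For $W^{1,2}(X)$ and the minimal weak upper gradient $|Dv|$ we refer to \cite{AGS,Gig}. Put $E(v)=\frac12\int|Dv|^2\,\d\mm$ on $W^{1,2}(X)$ and $E=+\infty$ elsewhere on $L^2(\mm)$. This functional is convex and lower semicontinuous. It is submodular because of locality: $|Du|=|Dv|$ a.e.\ on $\{u=v\}$.

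We say that $\Lambda\in L^\infty(\mm)$ is a \emph{Laplacian} of $\eta\in W^{1,2}(X)$ if
\[
E(\eta+h)\geq E(\eta)-\int\Lambda h\,\d\mm\qquad\forall h\in L^1\cap L^2(\mm).
\]
In this case $\Lambda\mm$ belongs to the distributional Laplacian of \cite{Gig}, which may be multivalued if $X$ is not infinitesimally strictly convex.

We assume that $X$ has Ohta's measure contraction property $\MCP(K,N)$, $1<N<\infty$ \cite{Ohta}, as all $\CD(K,N)$ spaces do \cite{Raj}. We use only the following consequence. For each $R>0$ there is $\ell=\ell(K,N,R)$ with this property: for every ball $U=B_R(y)$ there is a measure $\sigma$ on the constant speed geodesics $\gamma:[0,1]\to X$ ending at $y$ such that
\begin{equation}\label{eq:mcp}
(e_0)_\sharp\sigma=\mm|_U,\qquad(e_t)_\sharp\sigma\leq(1+\ell t)\mm\quad\forall t\in[0,\tfrac12],
\end{equation}
where $e_t(\gamma)=\gamma_t$.

A function is \emph{$c$-concave} if it is an infimum of functions $\frac12\sfd^2(\cdot,y)+b$ with $y\in X$ and $b\in\R$. The next proposition adapts the proof of Gigli's Laplacian comparison \cite{Gig}, see also \cite{GM2}. Without infinitesimal strict convexity, that argument yields precisely condition \eqref{eq:H}.

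\begin{proposition}\label{prop:lap}
Let $\psi$ be $c$-concave with bounded support and $|\psi|\leq S$, where $S>0$. Put $\ell=\ell(K,N,2\sqrt S)$. Then $\psi\in W^{1,2}(X)$ and
\[
E(\psi)\leq E(\psi+h)+\ell\int h\,\d\mm\qquad\forall h\in L^1\cap L^2(\mm),\ h\geq0.
\]
\end{proposition}
\begin{proof}
Let $g=\frac12\sfd_y^2+b\geq\psi$, where $\sfd_y=\sfd(\cdot,y)$, and put $R=2\sqrt S$, $U=B_R(y)$. Since $b\geq\psi(y)\geq-S$, we have $g\geq S$ outside $U$, and $g\land S$ is $R$-Lipschitz. As an infimum of such functions, $\psi$ is Lipschitz, so it belongs to $W^{1,2}(X)$.

Let $v\in W^{1,2}(X)$ with $v\leq S$. The function $k=(v-g)^+$ vanishes outside $U$, and $v\lor g=g+k$. The geodesics in \eqref{eq:mcp} stay in $U$ and have speed $\sfd_y(\gamma_0)$. For $t\leq\frac12$, the weak upper gradient inequality and Young's inequality give
\[
\begin{split}
\Big(t-\frac{t^2}2\Big)\int_U\sfd_y^2\,\d\mm-\ell t\int k\,\d\mm&\leq\int\big((g+k)(\gamma_0)-(g+k)(\gamma_t)\big)\,\d\sigma(\gamma)\\
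&\leq\frac t2(1+\ell t)\int_U|D(v\lor g)|^2\,\d\mm+\frac t2\int_U\sfd_y^2\,\d\mm.
\end{split}
\]
Divide by $t$, let $t\to0$ and use $|Dg|\leq\sfd_y$ to get
\[
\frac12\int_U|Dg|^2\,\d\mm\leq\frac12\int_U|D(v\lor g)|^2\,\d\mm+\ell\int k\,\d\mm.
\]
By locality this is the same as $E(v\land g)\leq E(v)+\ell\int(v-v\land g)\,\d\mm$.

By separability $\psi=\inf_ig_i$ for a sequence of functions $g_i$ as above. We may assume $E(\psi+h)<\infty$. Put $v_0=(\psi+h)\land S$ and $v_i=v_{i-1}\land g_i$. Summing the last inequality gives $E(v_i)\leq E(\psi+h)+\ell\int h\,\d\mm$. Since $v_i\to\psi$ in $L^2$, we conclude by lower semicontinuity.
\end{proof}

\subsubsection{Functions with bounded Laplacian}

\begin{theorem}[Insertion of a function with bounded Laplacian]\label{thm:mms}
Let $X$ be an $\MCP(K,N)$ space and $s,t,S>0$. Let $\varphi\leq\psi$ have bounded support, and suppose that $-s\varphi$ and $t\psi$ are $c$-concave and bounded in absolute value by $S$. Then $E$ has a minimizer on $[\varphi,\psi]$, and every minimizer $\eta$ has a Laplacian $\Lambda$ with
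\[
-\frac\ell s\,\chi_{\{\eta=\varphi\}}\leq\Lambda\leq\frac\ell t\,\chi_{\{\eta=\psi\}}\quad\mm\text{-a.e.},\qquad\ell=\ell(K,N,2\sqrt S).
\]
\end{theorem}
\begin{proof}
A minimizer exists because $[\varphi,\psi]$ is weakly compact in $L^2(\mm)$. The energy is even and $2$-homogeneous, so Proposition \ref{prop:lap} gives \eqref{eq:H} on $B=L^1\cap L^2(\mm)$, with $\mu=\frac\ell s\mm$ and $\nu=\frac\ell t\mm$. The subgradient $x^*$ of Theorem \ref{thm:A} lies in $[-\nu,\mu]$. It is therefore bounded for the $L^1$ norm, and $x^*=-\Lambda\mm$ with $-\ell/s\leq\Lambda\leq\ell/t$. Since $x^*$ is a multiplier, $\Lambda\geq0$ a.e.\ on $\{\eta>\varphi\}$ and $\Lambda\leq0$ a.e.\ on $\{\eta<\psi\}$.
\end{proof}

This applies to the two pairs of obstacles that Gigli and Mosconi \cite{GM} used on infinitesimally strictly convex $\CD^*(K,N)$ spaces.

First, let $C\subset\Omega\subsetneq X$ with $\Omega$ bounded and $\sfd(C,X\setminus\Omega)\geq2r>0$. Take $s=t=S=r^2/2$ and
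\[
\varphi=\Big(1-\frac{\sfd^2(\cdot,C)}{r^2}\Big)^+,\qquad\psi=1\land\frac{\sfd^2(\cdot,X\setminus\Omega)}{r^2}.
\]
We obtain a cut-off function equal to $1$ on $C$ and to $0$ outside $\Omega$, with a Laplacian bounded by $2\ell(K,N,\sqrt2\,r)/r^2$.

Second, write $Q_th(x)=\inf_y\big(\sfd^2(x,y)/2t+h(y)\big)$. Let $\phi$ be a bounded Kantorovich potential with bounded support, $\phi^c=Q_1(-\phi)$ and $0<t<1$. The theorem gives a function with bounded Laplacian between $-Q_t(-\phi)$ and $Q_{1-t}(-\phi^c)$. This is the regularized potential at time $t$ of \cite{GM}.

\end{document}
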